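\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Partial and mock theta functions by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Folsom, and Rhoades proved six theorems comparing $q$-hypergeometric
expressions for the universal mock theta functions $g_3$, $g_2$, and $K$ inside
and outside the unit disc. We derive all six from one telescoping sum and two
shifts of a summation index, without assuming any $q$-series identity. The
boundary term of the telescoping sum is zero inside the disc and an infinite
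product outside it. This explains why series that agree in the first region
differ in the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Series with two regions of convergence}
Many $q$-hypergeometric series still converge after $q$ is replaced by $q^{-1}$,
and this substitution often turns a mock theta function into a partial theta
function (see for instance \cite{BFR,Mdual}). The outcome depends on the series,
and not only on the function that it represents. Some series give a partial theta
function alone. Others give an additional \emph{mixed term}, which is an infinite
product times a second partial theta function.

We fix $0<|q|<1$ and $w\in\C\setminus\{0\}$, and let $p$ stand for either $q$ or
$q^{-1}$. We write $(a;p)_n:=\prod_{j=0}^{n-1}(1-ap^j)$ and
$(a,b;p)_n:=(a;p)_n(b;p)_n$, and omit the base when it is $q$. For
$A\subset\Z$ we put $q^A:=\{q^\ell:\ell\in A\}$.

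\subsection{An example}\label{sec:example}
The generating function for partition ranks and the universal mock theta function
$g_3$ are
\begin{equation}\label{eq:Rg3}
R(w;q):=\sum_{n\ge0}\frac{q^{n^2}}{(wq,w^{-1}q)_n},\qquad
g_3(w;q):=\sum_{n\ge0}\frac{q^{n(n+1)}}{(w,w^{-1}q)_{n+1}}.
\end{equation}
Let $b_n:=p^{n^2}/(w,w^{-1}p;p)_n$. The $n$th term of $R(w;p)/(1-w)-wg_3(w;p)$ is
$b_n-b_{n+1}$, so
\[
\frac{R(w;p)}{1-w}-wg_3(w;p)=1-\lim_{n\to\infty}b_n .
\]
For $p=q$ the limit is $0$, and we recover the usual relation between $R$ and
$g_3$. For $p=q^{-1}$ the limit is $1/(wq,w^{-1})_\infty$. As $R$ is invariant
under $w\mapsto w^{-1}$, it can be eliminated, and we find that
$G(w):=g_3(w^{-1};q^{-1})$ satisfies
\[
G(w)=-w-w^2-\frac{1-w^2}{(wq,w^{-1})_\infty}-w^3G(wq).
\]
When this equation is iterated, the polynomial $-w-w^2$ generates a partial theta
function, and the infinite product generates a mixed term. This proves one of the
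partial theta identities in Ramanujan's lost notebook, namely \eqref{eq:g32out}
below.

\subsection{Three families and earlier work}
Bringmann, Folsom, and Rhoades \cite{BFR} treated $g_3$ together with
\begin{equation}\label{eq:g2K}
g_2(w;q):=\sum_{n\ge0}\frac{(-q)_nq^{\frac{n(n+1)}2}}{(w,w^{-1}q)_{n+1}},\qquad
K(w;q):=\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(wq^2,w^{-1}q^2;q^2)_n}.
\end{equation}
Their main result consists of two theorems for each family, one inside the unit
disc and one outside. We show that the argument of \S\ref{sec:example}, with one
extra parameter, proves all six. The identities are not new; the contribution here
is the proof.

The proofs in \cite{BFR} go one identity at a time. They call on Andrews's
partial theta transformation and several of Ramanujan's identities \cite{A}, the
Rogers--Fine identity and other formulas from \cite{F}, a transformation of Sears,
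Lambert series for $R$ and $g_3$, the triple product identity, and results of
McIntosh \cite{Mc} and Kang \cite{K}. Some of these inputs have other proofs.
Warnaar \cite{W} obtains partial theta identities from an extension of the triple
product identity and Bailey pairs. Most recently, Su \cite{S} gave a unified
$q$-difference proof of six of Ramanujan's identities, three of which are
equivalent to \eqref{eq:g32out}, \eqref{eq:K1out}, and \eqref{eq:Kout}. That proof
first establishes a form of Andrews's transformation, using Jackson's
transformation and a cancellation between two unbounded terms, and then applies
the Rogers--Fine identity. We need neither step, because iterating our difference
equation produces both partial theta functions directly. Apart from elementary
estimates, the only outside result we use is Liouville's theorem, once.

The ingredients of the method have a history. Iterating a first-order functional
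equation is the basic technique of Fine's book \cite{F}. Inside the disc, the
functional equations of $g_2$ and $g_3$ in $w$ are well known (see \cite{GM}).
Hickerson and Mortenson \cite{HM} iterate such equations to get divergent partial
theta series, which they use as a heuristic. Mortenson applies this heuristic and
functional equations to $q\mapsto q^{-1}$ and to mixed terms in \cite{Mdual}, and
uses convergent iterations for Hecke-type sums in \cite{Mfalse}. Telescoping
proofs of other partial theta identities were given by Chen and Xia \cite{CX}.

In \S\ref{sec:tools} we carry out the telescoping and the iteration with a free
parameter $t$. In \S\ref{sec:g3}--\S\ref{sec:K} we take $t=0$, $t=-1$, and
$t=p^{1/2}$. The six theorems keep the numbers that they have in \cite{BFR}.

\section{$q$-difference analysis}\label{sec:tools}

For $t\in\C$ and $x,y\in\C\setminus\{0\}$ such that no denominator vanishes, set
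\[
M(x,y):=\sum_{n\ge0}
\frac{(xy)^np^{\frac{n(n-1)}2}\prod_{j=1}^n(p^j-t)}{(x,y;p)_{n+1}},\qquad
F(x,y):=\sum_{n\ge0}\frac{(tx;p)_n}{(x;p)_{n+1}}\,y^n .
\]
Note that $M(x,y)=M(y,x)$. By the ratio test, $M$ always converges, while $F$
converges for $|y|<1$ if $p=q$, and for $|ty|<|p|$ if $p=q^{-1}$. The convergence
is absolute and locally uniform. Put
\[
\beta(x,y):=0\quad\text{if }p=q,\qquad\qquad
\beta(x,y):=\frac{(tq)_\infty}{(x^{-1}q,y^{-1})_\infty}\quad\text{if }p=q^{-1}.
\]

\begin{lemma}\label{lem}
Within these domains of convergence,
\begin{align}
(1-x)M(x,y)&=1+y(1-tx)M(xp,y)-\beta(x,y),\label{eq:M}\\
(1-x)F(x,y)&=1+y(1-tx)F(xp,y),\label{eq:Fx}\\
(1-y)F(x,y)&=1+x(1-ty)F(x,yp).\label{eq:Fy}
\end{align}
\end{lemma}

\begin{proof}
Let $m_n(x,y)$ be the $n$th term of $M(x,y)$, and let
\[
b_n:=\prod_{j=1}^n\frac{xyp^{j-1}(p^j-t)}{(1-xp^j)(1-yp^{j-1})}.
\]
Multiply the polynomial identity
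\[
(1-xp^{n+1})-y(1-tx)p^n=(1-xp^{n+1})(1-yp^n)-xyp^n(p^{n+1}-t)
\]
by $b_n/\bigl((1-xp^{n+1})(1-yp^n)\bigr)$. The result is
\[
(1-x)m_n(x,y)-y(1-tx)m_n(xp,y)=b_n-b_{n+1}.
\]
If $p=q$, then $b_n\to0$. If $p=q^{-1}$, then $b_n=(tq)_n/(x^{-1}q,y^{-1})_n$.
Summing over $n\ge0$ therefore gives \eqref{eq:M}.

Splitting off the first term of $F(x,y)$ gives \eqref{eq:Fx}. The terms $f_n$ of
$F(x,y)$ satisfy $(1-x)f_0=1$ and $(1-xp^{n+1})f_{n+1}=y(1-txp^n)f_n$, and the sum
of all these equations is \eqref{eq:Fy}.
\end{proof}

Inside the disc there is no boundary term, and the two series coincide.

\begin{proposition}\label{prop:in}
If $p=q$ and $|y|<1$, then $M(x,y)=F(x,y)$.
\end{proposition}

\begin{proof}
Let $\Delta(x):=M(x,y)-F(x,y)$, which is bounded near $x=0$. By \eqref{eq:M} and
\eqref{eq:Fx},
\[
\Delta(x)=y^N\frac{(tx)_N}{(x)_N}\,\Delta(xq^N)\longrightarrow0
\qquad(N\to\infty).\qedhere
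\]
\end{proof}

For the rest of this section let $p=q^{-1}$. For $u\ne0$ define
\begin{align}
G(u)&:=M(u^{-1},uq^{-1})
   =\sum_{n\ge0}\frac{(tq)_n\,q^{n+1}}{(u,u^{-1}q)_{n+1}}
   &&(u\notin q^{\Z}),\label{eq:G}\\
H(u)&:=F(u^{-1},uq^{-1})
   =-\sum_{n\ge0}\frac{u^{n+1}\prod_{j=0}^{n-1}(t-uq^j)}{(u)_{n+1}}
   &&(u\notin q^{-\N_0},\ |tu|<1).\label{eq:H}
\end{align}
The series on the right come from writing each factor $1-ap^j$ as
$-ap^j(1-a^{-1}q^j)$. The boundary term that we need, and its two evident
symmetries, are
\begin{equation}\label{eq:B}
B(u):=\beta(u^{-1},u)=\frac{(tq)_\infty}{(uq,u^{-1})_\infty},\qquad
B(u^{-1})=-u^{-1}B(u),\qquad B(uq)=-uqB(u).
\end{equation}

\begin{proposition}\label{prop:out}
Suppose that $(tu)_\infty\neq0$, and let
\begin{gather*}
c_n:=u^{2n}q^{n(n-1)}(1+uq^n)\,\frac{\prod_{j=0}^{n-1}(t-uq^j)}{(tu)_{n+1}},\\
P(u):=-\sum_{n\ge0}c_n\,uq^n,\qquad
Q(u):=-\sum_{n\ge0}c_n(1-uq^n)(-u)^nq^{\frac{n(n+1)}2}.
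\end{gather*}
Then, in the domains given in \eqref{eq:G} and \eqref{eq:H} respectively,
\[
G(u)=P(u)+B(u)Q(u),\qquad H(u)=P(u).
\]
\end{proposition}

\begin{proof}
Since $M$ is symmetric, \eqref{eq:M} at $(u^{-1},u)$ and at $(u,u^{-1})$ reads
\begin{align*}
(1-u^{-1})M(u^{-1},u)&=1+(u-t)G(uq)-B(u),\\
(1-u)M(u^{-1},u)&=1+(u^{-1}-t)G(u)+u^{-1}B(u).
\end{align*}
The second left-hand side is $-u$ times the first. Hence
\begin{equation}\label{eq:diff}
(1-tu)G(u)=-(1+u)\bigl(u+(1-u)B(u)\bigr)+u^2(t-u)G(uq).
\end{equation}
Applying \eqref{eq:diff} $N$ times gives
\[
G(u)=-\sum_{n=0}^{N-1}c_n\bigl(uq^n+(1-uq^n)B(uq^n)\bigr)
+u^{2N}q^{N(N-1)}\frac{\prod_{j=0}^{N-1}(t-uq^j)}{(tu)_N}\,G(uq^N).
\]
Every denominator in the series \eqref{eq:G} for $G(uq^N)$ has modulus at least
\[
\prod_{j\in\Z}\min\bigl(1,|1-uq^j|\bigr)\min\bigl(1,|1-u^{-1}q^j|\bigr)>0 .
\]
So $G(uq^N)$ is bounded in $N$, and the factor $q^{N(N-1)}$ sends the remainder to
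$0$. As $B(uq^n)=(-u)^nq^{n(n+1)/2}B(u)$ by \eqref{eq:B}, we obtain $G=P+BQ$.

Equations \eqref{eq:Fx} and \eqref{eq:Fy} at $(u^{-1},u)$ are the first two
equations of this proof with $F,H,0$ in place of $M,G,B$. Also $H(uq^N)\to0$ by
\eqref{eq:H}. The same iteration therefore gives $H=P$.
\end{proof}

For our three values of $t$ the quotient of products in $c_n$ collapses, so that
$P$ and $Q$ are partial theta series. The condition $(tu)_\infty\ne0$ excludes only
isolated points, at which the theorems below follow by continuity.

\begin{remark}
Up to normalization, $F$ is Fine's basic series, and \eqref{eq:Fx} and
\eqref{eq:Fy} are among his functional equations. Proposition \ref{prop:in} is
(12.2) of \cite{F}, and $H=P$ is a case of the Rogers--Fine identity. The formula
$G=P+BQ$ takes the place of the results of Andrews and Ramanujan used in
\cite{BFR}.
\end{remark}

\section{The universal mock theta function $g_3$}\label{sec:g3}

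With $R$ and $g_3$ as in \eqref{eq:Rg3}, the series to be compared are
\[
g_{3,1}(w;q):=g_3(w;q),\qquad
g_{3,2}(w;q):=-\frac1w+\frac{R(w;q)}{w(1-w)},\qquad
g_{3,3}(w;q):=\sum_{n\ge0}\frac{w^{-n}q^n}{(w)_{n+1}}.
\]

\begin{theorem}\label{thm:g3in}
Let $w\notin q^{\Z}$. Then $g_{3,1}(w;q)=g_{3,2}(w;q)$, and for $|w|>|q|$ both
equal $g_{3,3}(w;q)$.
\end{theorem}

For the statement outside the disc, let $\left(\frac{\cdot}{\cdot}\right)$ be the
Kronecker symbol and set
\begin{gather*}
\psi_1(w;q):=-w-w^2\sum_{m\ge0}\left(\frac{12}m\right)
   w^{\frac{m-1}2}q^{\frac{m^2-1}{24}},\qquad
\psi_2(w;q):=\sum_{m\ge0}w^mq^{\frac{m(m+1)}2},\\
S_2(w;q):=\frac{w^2\,\psi_2(-w^2;q)}{(wq,w^{-1})_\infty}.
\end{gather*}
The symbol $\left(\frac{12}m\right)$ is $(-1)^n$ for $m=6n\pm1$ and is $0$
otherwise, so
\begin{equation}\label{eq:psi1}
\psi_1(w;q)=\sum_{n\ge0}(-1)^{n+1}w^{3n+1}q^{\frac{n(3n-1)}2}(1+wq^n).
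\end{equation}

\begin{theorem}\label{thm:g3out}
The following identities hold:
\begin{align}
g_{3,2}(w;q^{-1})&=\psi_1(w^{-1};q)+S_2(w^{-1};q)
   &&(w\notin q^{\Z}),\label{eq:g32out}\\
g_{3,3}(w;q^{-1})&=\psi_1(w^{-1};q)
   &&(w\notin q^{\N_0}).\label{eq:g33out}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:g3in}]
Take $t=0$. For either value of $p$, the definitions give
\[
g_{3,1}(w;p)=M(w,w^{-1}p),\quad g_{3,3}(w;p)=F(w,w^{-1}p),\quad
\frac{R(w;p)}{1-w}=(1-w^{-1})M(w^{-1},w).
\]
Thus \eqref{eq:M} at $(w^{-1},w)$ says that
\begin{equation}\label{eq:g32}
g_{3,2}(w;p)=g_{3,1}(w;p)-w^{-1}\beta(w^{-1},w).
\end{equation}
Now put $p=q$ and use Proposition \ref{prop:in}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g3out}]
For $t=0$ we have $c_n=(-1)^nu^{3n}q^{3n(n-1)/2}(1+uq^n)$. Hence
$P(u)=\psi_1(u;q)$ by \eqref{eq:psi1}, and
\[
Q(u)=-\sum_{n\ge0}u^{4n}q^{n(2n-1)}(1-u^2q^{2n})
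=-\sum_{m\ge0}(-u^2)^mq^{\frac{m(m-1)}2}=u^2\psi_2(-u^2;q)-1 .
\]
Put $u=w^{-1}$. Then $g_{3,3}(w;q^{-1})=H(u)$, and $g_{3,2}(w;q^{-1})=G(u)+B(u)$
by \eqref{eq:g32} and \eqref{eq:B}. Both claims follow from Proposition
\ref{prop:out}.
\end{proof}

\section{The universal mock theta function $g_2$}\label{sec:g2}

Here the role of $R$ is played by the generating function for overpartition ranks
\cite{L},
\[
O_2(w;q):=\sum_{n\ge0}\frac{(-1)_nq^{\frac{n(n+1)}2}}{(wq,w^{-1}q)_n}.
\]
The three series are $g_{2,1}(w;q):=g_2(w;q)$ and
\[
g_{2,2}(w;q):=\frac{(1+w)O_2(w;q)}{2w(1-w)}-\frac1{2w},\qquad
g_{2,3}(w;q):=-\frac{1+w}{2w^2}\sum_{n\ge0}\frac{(-wq)_n}{(wq)_n}w^{-n}-\frac1{2w}.
\]

\begin{theorem}\label{thm:g2in}
Let $w\notin q^{\Z}$. Then $g_{2,1}(w;q)=g_{2,2}(w;q)$, and for $|w|>1$ both equal
$g_{2,3}(w;q)$.
\end{theorem}

The partial theta functions and mixed terms for this family are
\begin{align*}
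\psi_3(w;q)&:=\sum_{n\ge0}(-1)^{n+1}w^{2n+1}q^{n^2},&
S_1(w;q)&:=\frac{(-q)_\infty\bigl(w^{-1}\psi_1(w;q)+1\bigr)}{(-wq,-w^{-1})_\infty},\\
\psi_4(w;q)&:=\sum_{n\ge1}w^{3n-2}q^{\frac{n(3n-1)}2}(1-wq^n),&
S_4(w;q)&:=\frac{(-q)_\infty\,\psi_4(w;q)}{(wq,w^{-1})_\infty}.
\end{align*}

\begin{theorem}\label{thm:g2out}
The following identities hold:
\begin{align}
g_{2,1}(w;q^{-1})&=-w^{-2}\psi_3(w;q)-w^{-1}+S_4(w;q)
   &&(w\notin q^{\Z}),\label{eq:g21out}\\
g_{2,2}(w;q^{-1})&=\psi_3(w^{-1};q)+S_1(-w^{-1};q)
   &&(w\notin q^{\Z}),\label{eq:g22out}\\
g_{2,3}(w;q^{-1})&=\psi_3(w^{-1};q)
   &&(|w|>1).\label{eq:g23out}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:g2in}]
Take $t=-1$. For either value of $p$,
\[
g_{2,1}(w;p)=M(w,w^{-1}p),\qquad O_2(w;p)=1+2pM(wp,w^{-1}p).
\]
Thus \eqref{eq:M} at $(w,w^{-1}p)$ says that
\begin{equation}\label{eq:g22}
g_{2,2}(w;p)=g_{2,1}(w;p)+\frac{\beta(w,w^{-1}p)}{1-w}.
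\end{equation}
Let $|w|>1$. Writing $(1+w)(-wp;p)_n=(-w;p)_n(1+wp^n)$, and then using
\eqref{eq:Fy} at $(w,w^{-1})$, we get
\begin{equation}\label{eq:g23}
g_{2,3}(w;p)=\frac{(1-w^{-1})\bigl(F(w,w^{-1})+wF(w,w^{-1}p)\bigr)-1}{2w}
=F(w,w^{-1}p).
\end{equation}
Now put $p=q$ and use Proposition \ref{prop:in}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g2out}]
For $t=-1$ we have $c_n=(-1)^nu^{2n}q^{n(n-1)}$. Hence, by \eqref{eq:psi1},
\[
P(u)=\psi_3(u;q),\qquad
Q(u)=-\sum_{n\ge0}u^{3n}q^{\frac{n(3n-1)}2}(1-uq^n)=-u^{-1}\psi_1(-u;q).
\]
With $u=w^{-1}$, equations \eqref{eq:g22} and \eqref{eq:g23} read
$g_{2,2}(w;q^{-1})=G(u)+B(u)$ and $g_{2,3}(w;q^{-1})=H(u)$. So Proposition
\ref{prop:out} gives \eqref{eq:g22out} and \eqref{eq:g23out}. By the symmetry of
$M$ and \eqref{eq:B}, it also gives
\[
g_{2,1}(w;q^{-1})=G(wq)=P(wq)-wqB(w)Q(wq).
\]
Shifting $n$ by one shows that $P(wq)=-w^{-2}\psi_3(w;q)-w^{-1}$ and
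$-wqQ(wq)=\psi_4(w;q)$. This proves \eqref{eq:g21out}.
\end{proof}

\begin{remark}
It is observed in \cite{BFR} that \eqref{eq:g21out} and \eqref{eq:g22out} involve
opposite halves of one Jacobi theta function. The two halves come from applying
Proposition \ref{prop:out} to the two sides of $G(wq)=G(w^{-1})$.
\end{remark}

\section{The universal mock theta function $K$}\label{sec:K}

The companions of the function $K$ in \eqref{eq:g2K} are
\[
K_1(w;q):=\sum_{n\ge1}\frac{(-1)^{n-1}q^{n^2}(q;q^2)_{n-1}}{(wq,w^{-1}q;q^2)_n},
\qquad
\kappa(w;q):=\sum_{n\ge0}\frac{q^{n+1}w^{-n}(wq^2;q^2)_n}{(wq;q^2)_{n+1}}.
\]
We also need
\begin{gather*}
\psi_5(w;q):=\sum_{m\ge0}\left(\frac m3\right)(-w)^{m-1}q^{\frac{m^2-1}3},\\
s_1(w;q):=\frac{(q;q^2)_\infty\bigl(w^{-1}\psi_1(w;q^2)+1\bigr)}
               {w\,(wq,w^{-1}q;q^2)_\infty},\qquad
S_5(w;q):=\frac{w\,(q;q^2)_\infty\,\psi_5(w;q)}{(wq^2,w^{-1}q^2;q^2)_\infty}.
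\end{gather*}
At $w=1$, the right-hand sides of \eqref{eq:KK1} and \eqref{eq:K1out} below are
understood as limits.

\begin{theorem}\label{thm:Kin}
If $w\notin q^{2\Z+1}$ and $|w|>|q|$, then $\kappa(w;q)=K_1(w;q)$. If
$w\notin q^{\Z\setminus\{0\}}$, then
\begin{equation}\label{eq:KK1}
K_1(w;q)=-\frac{w}{(1-w)^2}
\left(K(w;q)-\frac{(q;q^2)_\infty^3(q^2;q^2)_\infty}{(wq,w^{-1}q)_\infty}\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:Kout}
The following identities hold:
\begin{align}
\kappa(w;q^{-1})&=\frac{\psi_2(w^{-1};q)}{1-w}
   &&(|w|>1),\label{eq:kappaout}\\
K_1(w;q^{-1})&=\frac w{w-1}\bigl(\psi_2(w;q)+s_1(w;q)\bigr)
   &&(w\notin q^{2\Z+1}),\label{eq:K1out}\\
K(w;q^{-1})&=(1-w)\psi_2(w;q)+S_5(w;q)
   &&(w\notin q^{2\Z\setminus\{0\}}).\label{eq:Kout}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Kin}]
We apply \S\ref{sec:tools} with $q^2$ in place of $q$, taking $t=q^{\pm1}$ and
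$p=t^2$. Then $\prod_{j=1}^n(p^j-t)=(-t)^n(t;t^2)_n$, so
\begin{gather*}
K_1(w;t)=tM(wt,w^{-1}t),\qquad \kappa(w;t)=tF(wt,w^{-1}t),\\
K(w;t)=(1-w)(1-w^{-1})M(w^{-1},w).
\end{gather*}
Thus \eqref{eq:M} at $(w^{-1},w)$ says that
\begin{equation}\label{eq:Krel}
\frac{K(w;t)}{1-w}=1-(1-wt^{-1})K_1(wt^{-1};t)-\beta(w^{-1},w).
\end{equation}

Now let $t=q$. Proposition \ref{prop:in} gives $\kappa=K_1$. To prove
\eqref{eq:KK1}, set
\[
D(w):=\frac{K(w;q)}{1-w}-(1-w^{-1})K_1(w;q).
\]
Both $K$ and $K_1$ are invariant under $w\mapsto w^{-1}$. Hence \eqref{eq:Krel},
with $w$ replaced by $wq$ and by $w^{-1}$, evaluates the two terms of $D(wq)$:
\[
D(wq)=\bigl(1-(1-w)K_1(w;q)\bigr)+\left(\frac{K(w;q)}{1-w^{-1}}-1\right)=-wD(w).
\]
The product $(w,w^{-1}q)_\infty$ is multiplied by $-w^{-1}$ under $w\mapsto wq$.
Therefore
\[
E(w):=(w,w^{-1}q)_\infty D(w)
=(wq,w^{-1}q)_\infty\left(K(w;q)+\frac{(1-w)^2}{w}K_1(w;q)\right)
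\]
satisfies $E(wq)=E(w)$. It is holomorphic on $\C\setminus\{0\}$, because
$(wq,w^{-1}q)_\infty$ cancels every denominator of $K$ and $K_1$. So $E$ is bounded
by its maximum modulus on $|q|\le|w|\le1$, and it is constant by Liouville's
theorem.

To find the constant, let $w\to q$ with $|w|>|q|$, so that $K_1=\kappa$. Uniformly
near $w=q$, the quotient $(wq^2;q^2)_n/(wq;q^2)_{n+1}$ differs from its limit as
$n\to\infty$ by $O(|q|^{2n})$. Summing a geometric series, we find that
\[
(1-w^{-1}q)\,\kappa(w;q)\longrightarrow q\,\frac{(q^3;q^2)_\infty}{(q^2;q^2)_\infty}.
\]
The function $K$ is regular at $w=q$, where $(w^{-1}q)_\infty$ vanishes, so it
contributes nothing. Thus
\[
E=(q^2;q)_\infty(q)_\infty(1-q)^2\,\frac{(q^3;q^2)_\infty}{(q^2;q^2)_\infty}
=(q;q^2)_\infty^3(q^2;q^2)_\infty,
\]
which is \eqref{eq:KK1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kout}]
We keep $q^2$ in place of $q$ in \S\ref{sec:tools}, and now take $t=q^{-1}$. At
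$u=wq$ we have $c_n=w^{2n}q^{2n^2-n}(1+wq^{2n+1})/(1-w)$. Hence
\[
P(wq)=\frac{wq\,\psi_2(w;q)}{w-1},\qquad Q(wq)=\frac{T(w)}{w-1},\qquad
B(wq)=-\frac{wq\,(q;q^2)_\infty}{(wq,w^{-1}q;q^2)_\infty},
\]
where we have paired the terms $m=2n,\,2n+1$ of $\psi_2$ and put
\[
T(w):=\sum_{n\ge0}(-1)^nw^{3n}q^{3n^2+n}(1-w^2q^{4n+2}).
\]
Pairing the terms $m=6n+1,\,6n+5$ of $\psi_1$, and the terms $m=3n+2,\,3n+4$ of
$\psi_5$, shows that
\[
\psi_1(w;q^2)=-w-w^2T(w),\qquad \psi_5(w;q)=1+wqT(wq).
\]
Since $\kappa(w;q^{-1})=q^{-1}H(w^{-1}q)$ and $K_1(w;q^{-1})=q^{-1}G(wq)$,
Proposition \ref{prop:out} gives \eqref{eq:kappaout} and \eqref{eq:K1out}.
Finally, \eqref{eq:Krel} and $B(wq^2)=-wq^2B(w)$ give
\begin{align*}
\frac{K(w;q^{-1})}{1-w}&=1+q^{-1}(wq-1)G(wq^2)-B(w)\\
&=1+wq\,\psi_2(wq;q)-B(w)\bigl(1+wqT(wq)\bigr)
=\psi_2(w;q)-B(w)\psi_5(w;q).
\end{align*}
As $(w-1)B(w)\psi_5(w;q)=S_5(w;q)$, this is \eqref{eq:Kout} for $w\ne1$. The case
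$w=1$ follows by continuity.
\end{proof}

\begin{remark}
Identity \eqref{eq:KK1} is due to Ramanujan \cite[Entry 12.3.2]{AB}. In \cite{BFR}
it is quoted from Kang \cite{K}, who proves it from the ${}_1\psi_1$ summation and
again from the Watson--Whipple transformation. Showing that a holomorphic function
is constant because it is invariant under $w\mapsto wq$ is a classical device; see
\cite{ASD} for arguments of this kind.
\end{remark}

\end{document}
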